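# A short proof that discretizations of a generic diffeomorphism have few periodic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guihéneuf proved that when a generic volume-preserving diffeomorphism of the torus is rounded to finer and finer grids, the proportion of periodic grid points tends to zero. We give a short, self-contained proof. The number of preimages of a random grid point is asymptotically a martingale, and one Fourier estimate shows that this martingale dies out. The proof also covers $C^r$-generic diffeomorphisms that do not preserve volume, which answers a question of Guihéneuf. For typical linear maps it gives a polynomial rate.

## 1. Introduction

Fix $n\ge2$ and $r\in\{1,2,\dots,\infty\}$. Let $E_N=(N^{-1}\mathbb Z/\mathbb Z)^n\subset\mathbb T^n$. The *discretization* $f_N:E_N\to E_N$ of a diffeomorphism $f$ sends $x$ to the grid point nearest to $f(x)$. Its *degree of recurrence* $D(f_N)$ is the proportion of points of $E_N$ that are periodic for $f_N$. Put
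$$\tau^k_N(f)=N^{-n}\,|f_N^k(E_N)|,\qquad \tau^k(f)=\limsup_{N\to\infty}\tau_N^k(f),\qquad \tau^\infty(f)=\inf_k\tau^k(f).$$
Periodic points lie in every image, so $\limsup_N D(f_N)\le\tau^\infty(f)$. "Generic" is meant in the sense of Baire.

**Theorem A.** *Let $\mathcal D$ be either $\mathrm{Diff}^r(\mathbb T^n,\mathrm{Leb})$ or $\mathrm{Diff}^r(\mathbb T^n)$. A generic $f\in\mathcal D$ satisfies $\tau^\infty(f)=0$, and hence $D(f_N)\to0$. For every $\varepsilon>0$, the set $\{\tau^\infty<\varepsilon\}$ contains an open dense subset of $\mathcal D$.*

For a matrix $M$, let $\widehat M:\mathbb Z^n\to\mathbb Z^n$ be $M$ followed by rounding. For a sequence $A=(A_j)_{j\ge1}$, let $\tau^k(A)$ be the upper density of $\widehat A_k\circ\dots\circ\widehat A_1(\mathbb Z^n)$, and let $\tau^\infty(A)=\inf_k\tau^k(A)$.

**Theorem B.** *Let $G$ be $SL_n(\mathbb R)$, $\{\det=\pm1\}$, $SO_n$ or $O_n$. Let $\ell^\infty(G)$ be the space of bounded sequences in $G$, with the uniform metric.*

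*(a) A generic $A\in\ell^\infty(G)$ satisfies $\tau^k(A)\to0$. For every $\varepsilon>0$, the set $\{\tau^\infty<\varepsilon\}$ contains an open dense set.*

*(b) Let $G$ be $SL_n(\mathbb R)$ or $SO_n$. Then $\tau^k(A)=O(k^{-1/(6n+2)})$ for Haar-almost every constant sequence. The same holds almost surely for an i.i.d. sequence whose law is absolutely continuous with respect to Haar measure. The implied constant depends on $A$.*

### Previous results

Guihéneuf's thesis [G1] proves Theorem A for $\mathrm{Diff}^1(\mathbb T^n,\mathrm{Leb})$, and Theorem B(a); see also [G3] for isometries. The best version I know is [G2]. It treats $\mathrm{Diff}^r(\mathbb T^n,\mathrm{Leb})$ for all $r$, and proves $\tau^\infty=0$ for i.i.d. and for constant sequences of matrices. Both works deduce the case $\mathrm{Diff}^1(\mathbb T^n)$ from a theorem of Avila and Bochi. The case $\mathrm{Diff}^r(\mathbb T^n)$ with $r>1$ is posed as an open question in the introduction of [G2].

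The known proofs in the volume-preserving case use model sets to express $\tau^k$ as the density of a union of cubes in $\mathbb R^{nk}$. They then run an induction on intersections of translates of this union. To pass to diffeomorphisms, [G1] uses Avila's regularization theorem, a conservative local linearization lemma, Franks' lemma and Rokhlin towers. In [G2] this passage uses a uniform equidistribution estimate and Thom's transversality theorem.

### What is new

The main contribution is the proof of Theorem A in §§2–5. It uses no model sets, high-dimensional geometry, smoothing or transversality theorem. The whole linear theory is replaced by the inequality (3) below. Besides basic measure theory, the proof uses four textbook facts:

- Weyl's criterion.
- Poincaré recurrence.
- Skorokhod's theorem: random points of a compact metric space that converge in law have copies that converge almost surely.
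- A semicontinuous real function on a Baire space is continuous at a generic point.

To my knowledge, the case $\mathrm{Diff}^r(\mathbb T^n)$ with $r>1$ and the rate in Theorem B(b) are new. Section 7 contains two complements. One shows that a logarithmic rate for generic matrix sequences, stated in [G1], is false.

Several ideas are borrowed. For iterates of a single matrix, Vladimirov [V, Theorems 13 and 14] showed that preimage sets form a Markov chain whose normalized cardinality is a martingale. The new point here is the estimate that forces extinction. Reducing to the derivative cocycle is Guihéneuf's strategy. Equidistribution of rounding errors appears in [V] and [F]. Lemma 1 combines the classical Fourier expansion of a lattice point count [K] with a standard power sum argument [M, Ch. 5]. Everything needed from these sources is proved below.

**Notation.** We write $e(t)=e^{2\pi it}$, and $e_1,\dots,e_n$ for the standard basis. The rounding cell is $Q=(-\frac12,\frac12]^n$.

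## 2. The preimage martingale

Given $B_1,B_2,\ldots\in GL_n(\mathbb R)$ and $\theta_1,\theta_2,\ldots\in\mathbb T^n$, define finite subsets of $\mathbb R^n$ by
$$S_0=\{0\},\qquad S_j=(\theta_j+\mathbb Z^n)\cap B_j(S_{j-1}+Q).\tag{1}$$
This is how preimages under a discretization are computed: replace each point by its cell, apply the inverse map, and list the grid points in the result.

Take the $\theta_j$ independent and uniform, and put
$$p_k=p_k(B_1,\dots,B_k)=\mathbb P(S_k\ne\emptyset).$$
The sequence $p_k$ is nonincreasing. For a matrix $B$ with first row $\xi$, and an integer $m\geq 1$, put
$$\gamma_m(B)=\min_{1\le q\le 2m}\widehat Q(q\xi)^2,\qquad\text{where}\quad \widehat Q(\xi)=\int_Qe(-\xi\cdot u)\,du=\prod_{i=1}^n\frac{\sin\pi\xi_i}{\pi\xi_i}.$$
The function $\gamma_m$ is continuous. It is positive whenever all entries of $\xi$ are irrational.

**Lemma 1.** *Let $S$ consist of $s$ points of a coset of $\mathbb Z^n$. Let $B\in GL_n(\mathbb R)$ and $b=|\det B|$. For $\theta$ uniform in $\mathbb T^n$, let $X(\theta)=|(\theta+\mathbb Z^n)\cap B(S+Q)|$. Then $\mathbb EX=bs$. If $s\le m$, then*
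$$\big(\mathbb E|X-\mathbb EX|\big)^2\ge \tfrac12\,b^2s\,\gamma_m(B).$$

*Proof.* The cubes $u+Q$, $u\in S$, are disjoint. So for $q\in\mathbb Z$ the Fourier coefficient of $X$ at $qe_1$ is
$$\widehat X(qe_1)=\int_{B(S+Q)}e(-qx_1)\,dx=b\,\widehat Q(q\xi)\,\sigma(q),\qquad \sigma(q)=\sum_{u\in S}e(-q\,\xi\cdot u).$$
Taking $q=0$ gives the mean. For $q\ne0$ we have $\mathbb E|X-\mathbb EX|\ge|\widehat X(qe_1)|$.

It remains to find $1\le q\le L:=2m$ with $|\sigma(q)|^2\ge s/2$. We have
$$sL^2\le\sum_{u,v\in S}\Big|\sum_{l=1}^{L}e\big(l\,\xi\cdot(u-v)\big)\Big|^2=\sum_{l,l'=1}^L|\sigma(l-l')|^2\le Ls^2+L^2\max_{1\le q\le L}|\sigma(q)|^2,$$
where the first inequality keeps only the terms $u=v$. So the maximum is at least $s-s^2/L\ge s/2$. ∎

**Proposition 2.** *Let $J_j=|\det(B_j\cdots B_1)|$, with $J_0=1$. Then $p_j\le J_j$, and for all $k,m\ge1$,*
$$\sum_{j=0}^{k-1}\frac{\gamma_m(B_{j+1})}{\sqrt{J_j}}\Big(p_j-\frac{J_j}m\Big)_+\le16\sqrt m.\tag{2}$$
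*In particular, if $|\det B_j|=1$ for all $j$, then*
$$p_k\le\frac1m+\frac{16\sqrt m}{\gamma_m(B_1)+\dots+\gamma_m(B_k)}.\tag{3}$$

*Proof.* By Lemma 1, $M_j=|S_j|/J_j$ is a martingale with $M_0=1$. Markov's inequality gives $p_j\le J_j$ and
$$\mathbb P(1\le|S_j|\le m)\ge (p_j-J_j/m)_+.$$
For any random variable $Y\ge0$ with mean $\mu$, the Cauchy–Schwarz inequality gives
$$(\mathbb E|Y-\mu|)^2\le\mathbb E(\sqrt Y-\sqrt\mu)^2\cdot\mathbb E(\sqrt Y+\sqrt\mu)^2\le8\mu^{3/2}\big(\sqrt\mu-\mathbb E\sqrt Y\big).$$
Apply this to $Y=M_{j+1}$, conditionally on $\theta_1,\dots,\theta_j$. If $|S_j|=s\in[1,m]$, then $\mu=s/J_j$, and by Lemma 1 the left side is at least $s\gamma_m(B_{j+1})/(2J_j^2)$. Hence
$$\sqrt{M_j}-\mathbb E\big[\sqrt{M_{j+1}}\,\big|\,\theta_1,\dots,\theta_j\big]\ge\frac{\gamma_m(B_{j+1})}{16\sqrt{mJ_j}}\;\mathbf 1_{\{1\le|S_j|\le m\}}.$$
(When the indicator vanishes, this is Jensen's inequality.) Take expectations and sum over $j<k$. The left side telescopes to at most $1$, which gives (2). For (3), use $J_j=1$ and $p_j\ge p_k$. ∎

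## 3. From the grid to the martingale

We first check that the recursion (1) is stable under small perturbations.

**Lemma 3.** *Fix $B_1,\dots,B_k$. Almost every $\theta\in(\mathbb T^n)^k$ has the following property. Let $\theta^N\to\theta$, and let $\beta_j^N$ be homeomorphisms of $\mathbb R^n$ such that $(\beta^N_j)^{\pm1}\to B_j^{\pm1}$ locally uniformly. Define $S^N_j$ by (1) with $\theta_j^N,\beta_j^N$ in place of $\theta_j,B_j$. Then $|S_k^N|=|S_k|$ for large $N$.*

*Proof.* For almost every $\theta$, each coset $\theta_j+\mathbb Z^n$ misses the null set $B_j(S_{j-1}+\partial Q)$. Fix such a $\theta$. Write $\theta^N_j=\theta_j+\delta^N_j$ with $\delta_j^N\to0$ in $\mathbb R^n$, and put $\delta_0^N=0$. We show by induction on $j$ that $S^N_j=S_j+\delta^N_j$ for large $N$.

The sets $S_j^N$ stay in a bounded region, so only finitely many $v\in\theta_j+\mathbb Z^n$ need to be considered. By induction, $v+\delta^N_j\in S^N_j$ if and only if
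$$(\beta^N_j)^{-1}(v+\delta^N_j)-\delta^N_{j-1}\in S_{j-1}+Q.$$
The point on the left tends to $B_j^{-1}v$, which is not in $S_{j-1}+\partial Q$. So for large $N$ the condition is equivalent to $v\in S_j$. ∎

By dominated convergence, $p_k$ is therefore continuous in $B_1,\dots,B_k$. The proof works equally with the open or the closed cube, so the rule for breaking ties in rounding plays no role below.

Call $(B_1,\dots,B_k)$ **nonresonant** if
$$\sum_{j=1}^k a_j\cdot(B_j\cdots B_1e_i)\notin\mathbb Z\quad\text{for all }i\le n\text{ and all nonzero }(a_1,\dots,a_k)\in(\mathbb Z^n)^k.\tag{4}$$
This forces the entries of $B_1$ to be irrational, so that $\gamma_m(B_1)>0$ for all $m$.

For a $C^1$ diffeomorphism $f$, write
$$g=f^{-1},\qquad B_j(y)=Dg(g^{j-1}y),\qquad p_k(y)=p_k\big(B_1(y),\dots,B_k(y)\big).$$
For these matrices the sum in (4) is $\sum_ja_j\cdot\partial_ig^j(y)$. Call $f$ **nonresonant** if (4) holds for all $k$ and almost every $y$.

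**Proposition 4.** *Let $f$ be nonresonant and fix $k$. Then $\tau^k_N(h)\to\int p_k(y)\,dy$ as $N\to\infty$ and $h\to f$ in the $C^1$ topology, jointly. In particular $\tau^k(f)=\int p_k(y)\,dy$, and $\tau^k$ is continuous at $f$.*

*Proof.* Consider any sequence of pairs $(h,N)\to(f,\infty)$. Let $y$ be uniform in $E_N$, and put $y_j=h^{-j}(y)$ and $\theta_j=-Ny_j\in\mathbb T^n$.

*Step 1: the law of $(y,\theta_1,\dots,\theta_k)$ tends to the uniform law on $(\mathbb T^n)^{k+1}$.* By Weyl's criterion, it suffices to show that the mean of
$$F(y)=e\big(a_0\cdot y+a_1\cdot\theta_1+\dots+a_k\cdot\theta_k\big)$$
tends to $0$ for each nonzero $(a_0,\dots,a_k)\in(\mathbb Z^n)^{k+1}$. This is clear if $a_1=\dots=a_k=0$. Otherwise, the continuous function $\alpha=\sum_{j\ge1}a_j\cdot\partial_1g^j$ is almost nowhere an integer. For each fixed integer $t$, Taylor's formula gives
$$F(y+te_1/N)=F(y)\,e(-t\alpha(y))+o(1),$$
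uniformly in $y$. The grid is invariant under translation by $e_1/N$. Averaging over $1\le t\le T$ therefore gives
$$\limsup|\mathbb EF|\le\int_{\mathbb T^n}\Big|\frac1T\sum_{t=1}^Te(-t\alpha(y))\Big|\,dy.$$
The right side tends to $0$ as $T\to\infty$, by dominated convergence.

*Step 2: preimages follow the recursion.* Lift to $\mathbb R^n$. For grid points $x,x'$, we have $h_N(x)=x'$ exactly when $x\in h^{-1}(x'+Q/N)$. So the rescaled preimage sets $N\big(h_N^{-j}\{y\}-y_j\big)$ satisfy (1), with $B_j$ replaced by
$$\beta_j(u)=N\big(h^{-1}(y_{j-1}+u/N)-y_j\big).$$
By Step 1 and Skorokhod's theorem, we may assume that $(y,\theta)$ converges almost surely to a uniform point $(y^*,\theta^*)$. Then $\beta_j^{\pm1}\to B_j(y^*)^{\pm1}$ locally uniformly.

By Lemma 3, the indicator of $\{y\in h_N^k(E_N)\}$ converges almost surely to the indicator of $\{S_k\ne\emptyset\}$, where $S_k$ is built from $B_j(y^*)$ and $\theta_j^*$. Take expectations. ∎

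## 4. Nonresonance is generic

Given nonzero vectors $a,v\in\mathbb R^n$, choose a plane containing both. Let $R_t$ rotate this plane by the angle $t$ and fix its orthogonal complement. For every $w$ near $v$, the function $t\mapsto a\cdot R_tw$ is a nonconstant trigonometric polynomial. Hence, for each such $w$,
$$a\cdot R_tw\ne a\cdot w\quad\text{for all sufficiently small }t>0.\tag{5}$$

**Proposition 5.** *A generic $f\in\mathcal D$ is nonresonant.*

*Proof.* Inversion is a homeomorphism of $\mathcal D$, so we may work with a generic $g$. Consider the countably many sets $K(g)$ of the two types
$$\text{(i)}\ \ \{y:g^k(y)=y\},\qquad\qquad\text{(ii)}\ \ \Big\{y:\sum_{j=1}^ka_j\cdot\partial_ig^j(y)=c\Big\},$$
where $k\geq1$, $a_j\in\mathbb Z^n$, $a_k\ne0$ and $c\in\mathbb Z$. We show that generically all of them are null.

If $y\notin K(g)$, then $y\notin K(g')$ for $g'$ near $g$. Hence $\mathrm{Leb}(K(g')\setminus K(g))\to0$ as $g'\to g$, and $g\mapsto\mathrm{Leb}\,K(g)$ is upper semicontinuous. A generic $g$ is a continuity point of all these functions, and then also
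$$\mathrm{Leb}\big(K(g)\setminus K(g')\big)\to0\quad\text{as }g'\to g.\tag{6}$$

Fix such a $g$. We treat type (i) first, by induction on $k$, and then type (ii). In either case we may assume that $g(y),\dots,g^k(y)$ are distinct for almost every $y$.

Suppose that $\mathrm{Leb}\,K(g)>0$. Choose a point $y_0$ with $g(y_0),\dots,g^k(y_0)$ distinct, such that every neighbourhood of $y_0$ meets $K(g)$ in positive measure. Put $z=g^k(y_0)$. Take $\rho>0$ so small that the closed Euclidean ball $\overline B(z,2\rho)$ is embedded and contains no $g^j(y_0)$ with $1\le j<k$. Take a smooth function $\chi$ equal to $1$ on $[0,\rho]$ and to $0$ on $[2\rho,\infty)$. Define
$$\varphi_t(z+u)=z+R_{t\chi(|u|)}\,u\tag{7}$$
on this ball, and $\varphi_t=\mathrm{id}$ elsewhere. For type (i), the plane of rotation is arbitrary. For type (ii), it contains $a_k$ and $\partial_ig^k(y_0)$.

The diffeomorphism $\varphi_t$ rotates each sphere about $z$, so it preserves volume. Thus $g_t=\varphi_t\circ g$ belongs to $\mathcal D$, and $g_t\to g$ as $t\to0$. On a small neighbourhood $U$ of $y_0$, independent of $t$,
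$$g_t^j=g^j\quad(j<k),\qquad g_t^k=z+R_t(g^k-z).$$
Let $y\in K(g)\cap U$.

- For type (i), $g_t^k(y)=z+R_t(y-z)$. This differs from $y$ for small $t>0$, unless $y$ lies on the axis of rotation, which is a null set.
- For type (ii), only the last term of the sum changes. It becomes $a_k\cdot R_t\,\partial_ig^k(y)$, and (5) applies if $U$ is small.

So almost every $y\in K(g)\cap U$ lies outside $K(g_t)$ for all small $t>0$. By Fatou's lemma, this contradicts (6). ∎

## 5. Proof of Theorem A

It suffices to prove that **every nonresonant $f$ satisfies $p_k(y)\to0$ almost everywhere**. Indeed, Proposition 4 then gives $\tau^\infty(f)=0$, and shows that $f$ is an interior point of $\{\tau^\infty<\varepsilon\}$. Such $f$ are generic, hence dense, by Proposition 5.

**The volume-preserving case.** Fix $m$. The function $\gamma_m\circ Dg$ is continuous and positive almost everywhere. By Poincaré recurrence, $\sum_j\gamma_m(B_j(y))=\infty$ for almost every $y$. So (3) gives $\lim_kp_k(y)\le1/m$, and $m$ is arbitrary. This proves Guihéneuf's theorem.

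**The general case.** Suppose that, for some $\varepsilon>0$, the set $Y=\{y:\lim_kp_k(y)>\varepsilon\}$ has measure greater than $\varepsilon$. Fix $m\ge8/\varepsilon^2$. Choose $\eta>0$ such that $W=\{\gamma_m\circ Dg<\eta\}$ has measure at most $\varepsilon^2/4$.

Here $J_j=|\det Dg^j|$ has integral $1$, so $\mathrm{Leb}\{J_j>4/\varepsilon\}\le\varepsilon/4$. On $Y$ we have $J_j\ge p_j>\varepsilon$, so
$$\mathrm{Leb}(Y\cap g^{-j}W)\le\frac1\varepsilon\int_{g^{-j}W}J_j=\frac{\mathrm{Leb}\,W}\varepsilon\le\frac\varepsilon4.$$
Thus, for every $j$, there is a set of measure at least $\varepsilon/2$ on which
$$p_j>\varepsilon,\qquad J_j\le4/\varepsilon,\qquad \gamma_m(B_{j+1})\ge\eta.$$
On this set the $j$th term of (2) is at least $\eta\varepsilon^{3/2}/4$. Integrating (2) gives $k\eta\varepsilon^{5/2}/8\le16\sqrt m$ for every $k$, which is absurd. ∎

## 6. Proof of Theorem B

For given $k$, put $B_j=A_{k+1-j}^{-1}$ and $\bar\tau^k(A)=p_k(B_1,\dots,B_k)$. The function $\bar\tau^k$ is continuous. Call $A$ nonresonant if these $k$-tuples satisfy (4) for every $k$.

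Nonresonance is generic. Indeed, let $l$ be the last index with $a_l\ne0$. Replacing $B_l$ by a suitable $R_tB_l$ changes the sum in (4), by (5). So each level set of that sum is closed and nowhere dense.

Let $A$ be nonresonant, let $(A',N)\to(A,\infty)$, and let $y$ be uniform in $\mathbb Z^n\cap[-N,N]^n$. The successive preimage sets of $y$, recentred at $B_j'\cdots B_1'y$, satisfy (1) with matrices $B_j'$ and
$$\theta_j=-B'_j\cdots B_1'y.$$
The law of $(\theta_1,\dots,\theta_k)$ tends to the uniform law. Indeed, its Weyl sums are geometric series in each coordinate of $y$, and their ratios stay away from $1$ by (4).

As in Proposition 4, Lemma 3 now shows that the proportion of $y$ lying in the $k$th image tends to $\bar\tau^k(A)$. Therefore
$$\tau^k(A)=\bar\tau^k(A),\qquad\text{and }\tau^k\text{ is continuous at }A.\tag{8}$$

(Our definition of $\tau^k$ is that of [G2]. In [G1] one counts the image of a large cube instead. The composed discretization stays within bounded distance of $A_k\cdots A_1$. So this only replaces $[-N,N]^n$ by a parallelepiped of the same volume, and the argument is unchanged.)

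**(a)** Every bounded sequence in $G$ is a uniform limit of sequences that take finitely many values, each value having an inverse with irrational entries. For these sequences, (3) gives $\bar\tau^k\to0$. Hence each open set $\{\inf_k\bar\tau^k<\varepsilon\}$ is dense. By Baire's theorem and (8), a generic $A$ has $\tau^\infty(A)=0$ and is an interior point of every $\{\tau^\infty<\varepsilon\}$.

Finally, $\bar\tau^k$ is nonincreasing in $k$ for nonresonant $A$: it is the limiting relative size of the image of a large cube, and images cannot grow. So $\tau^k(A)\to0$.

**(b)** A nonconstant analytic function on a connected analytic manifold has nonzero derivative almost everywhere. It therefore pulls null sets back to null sets.

The sums in (4) are nonconstant on $G^k$, as shown above. For a constant sequence they become $\sum_{j\le l}a_j\cdot B^je_i$ with $a_l\ne0$. This is also nonconstant: for $B=R_t$, rotating a plane that contains $a_l$ and $e_i$, it is a trigonometric polynomial of degree exactly $l$. So in both settings $A$ is almost surely nonresonant.

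Almost every real $x$ satisfies $\inf_{q\ge1}q^2\operatorname{dist}(qx,\mathbb Z)>0$, by the Borel–Cantelli lemma. So the entries of $M^{-1}$ have this property for almost every $M\in G$. Each factor of $\widehat Q(q\xi)$ then has modulus at least a constant times $q^{-3}$, and
$$c(M):=\inf_m m^{6n}\gamma_m(M^{-1})\in(0,1].$$
By the law of large numbers, $\sum_{j\le k}c(A_j)$ almost surely grows linearly in $k$. Now (3) and (8) give
$$\tau^k(A)\le \frac1m+\frac{C\,m^{6n+1/2}}k,$$
with $C$ independent of $k$ and $m$. Take $m=\lceil k^{1/(6n+2)}\rceil$. ∎

## 7. Two complements

### There is no rate for Baire-generic sequences

The detailed form of the linear theorem in [G1] makes two further assertions about generic $A$.

The first is that for each $\ell$ there is $\lambda_\ell<1$ with $\tau^{\ell k}(A)\le\lambda_\ell^k+1/\ell$ for all $k$. This follows from Theorem B(a), since $\tau^{\ell k}\le1$ always and $\tau^{\ell k}\le1/\ell$ for all but finitely many $k$.

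The second is that $\tau^k(A)=o((\log k)^{-\nu})$ for all $\nu<1$. This is false.

**Proposition 6.** *There is a nonempty open set $\mathcal U\subset\ell^\infty(SL_2(\mathbb R))$ with the following property. For any sequence $\varepsilon_k\to0$, a generic $A\in\mathcal U$ has $\tau^k(A)>\varepsilon_k$ for infinitely many $k$.*

*Proof.* Let $\mathcal U$ be a small ball about the constant sequence $H=\begin{pmatrix}2&1\\1&1\end{pmatrix}$. By the standard invariant cone argument, each $A\in\mathcal U$ has two invariant sequences of lines, close to the eigenlines of $H$. Hence $A_k=C_kH^{s_k}C_{k-1}^{-1}$, with $(C_k)$ bounded in $SL_2(\mathbb R)$ and $(s_k)$ bounded in $\mathbb R$.

Put $t_k=s_1+\dots+s_k$ and $P_k=C_kH^{t_k-\lfloor t_k\rfloor}$. Then
$$A_k=P_kH^{\lfloor t_k\rfloor-\lfloor t_{k-1}\rfloor}P_{k-1}^{-1}.$$
Replace the $P_k$ by nearby matrices $P_k'$ from a finite subset of $SL_2(\mathbb Q)$. This gives a sequence $A'$ arbitrarily close to $A$. Its products $A_k'\cdots A_1'=P'_kH^{\lfloor t_k\rfloor}(P_0')^{-1}$ have a common denominator $q$.

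Consider the process (1) defining $\bar\tau^k(A')$. Each $u\in S_j$ has a parent in $S_{j-1}$, obtained by rounding $B_j^{-1}u$ to the appropriate coset of $\mathbb Z^2$. Suppose that two points of $S_k$ differ by $v\in q\mathbb Z^2$. Their successive ancestors then differ by the integer vectors $A_1'v,\ A_2'A_1'v,\dots$. Both lines of ancestors end at $0$, so $v=0$.

Thus $|S_k|\le q^2$. Since $\mathbb E|S_k|=1$, we get $\bar\tau^k(A')\ge q^{-2}$ for all $k$.

Hence, for each $k_0$, the open set $\{A:\bar\tau^k(A)>\varepsilon_k\text{ for some }k\ge k_0\}$ is dense in $\mathcal U$. Conclude by Baire's theorem and (8). ∎

### The theorem on physical measures needs no linear theory

Let $\mu_x^{f_N}$ be the uniform measure on the cycle of $f_N$ reached from the grid point nearest to $x$. The other use of the linear theorem in [G1] and [G4] is to prove the conclusion of the next proposition for $C^1$-generic $f$.

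**Proposition 7.** *A generic $f\in\mathrm{Diff}^r(\mathbb T^n,\mathrm{Leb})$ has the following property. If the measures carried by periodic orbits are dense among the $f$-invariant probability measures, then for generic $x$ every $f$-invariant probability measure is a limit point of $(\mu_x^{f_N})_N$.*

For $r=1$, the density hypothesis holds generically. This is the volume-preserving form of [ABC, Theorem 3.5], on which [G1] and [G4] also rely. We do not reprove it.

*Proof.* Let $W$ range over a countable base of open sets of probability measures. Let $O(W,N_0)$ be the interior of the set of $f$ such that some $f_N$ with $N\ge N_0$ has a cycle whose uniform measure is in $W$. A generic $f$ lies on the boundary of none of these open sets.

Suppose that such an $f$ has a periodic orbit with measure in $W$. For large $N$, conjugate $f$ by local rotations (7), of fixed radius and angle $O(1/N)$, that move this orbit onto $E_N$. The moved orbit is a cycle of the $N$th discretization of the conjugate, and of all nearby maps. So $f$ is in the closure of $O(W,N_0)$, and hence in $O(W,N_0)$.

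Now let $W$ contain an invariant measure $\mu$, and let $U\subset\mathbb T^n$ be open and nonempty. The open set $\{\nu\in W:\nu(U)>0\}$ contains the invariant measure $(1-t)\mu+t\,\mathrm{Leb}$ for small $t>0$. By hypothesis it contains a periodic measure. By the previous paragraph, it then contains the measure of a cycle of some $f_N$ with $N\ge N_0$.

This cycle passes through a point of $U$, and $\mu_x^{f_N}\in W$ for all $x$ near that point. So $\{x:\mu_x^{f_N}\in W\text{ for some }N\ge N_0\}$ has dense interior. Intersect over all $N_0$ and all $W$ that contain an invariant measure. ∎
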